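\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Growth of Dirichlet eigenvalues for homogeneous H\"ormander operators: a Steiner symmetrization approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\triangle_X$ be a sum of squares of homogeneous H\"ormander vector fields on $\R^n$. H.~Chen, H.-G.~Chen and J.-N.~Li proved that its Dirichlet eigenvalues on a bounded domain containing the origin satisfy $\lambda_k\approx k^{2/Q_0}(\ln k)^{-2d_0/Q_0}$, with $Q_0$ rational and $d_0$ a non-negative integer. Their proof combines Gaussian heat kernel bounds, resolution of singularities and convex geometry. We give a short proof of this theorem, including their bounds on $Q_0$ and $d_0$ and their heat trace estimate. The eigenvalues are counted by the min--max principle. The exponents come from an elementary observation: Steiner symmetrization makes a semialgebraic set monotone, and in logarithmic coordinates a monotone semialgebraic set lies between two translates of a finite union of rational cones. No resolution or preparation theorem is used.
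\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{S1}

Fix $n\ge2$ and a system $X=(X_1,\dots,X_m)$ of smooth real vector fields on $\R^n$. Two hypotheses are in force throughout.
\begin{enumerate}
\item[(H.1)] For some integers $1=\alpha_1\le\dots\le\alpha_n$, the dilations $\delta_t(x)=(t^{\alpha_1}x_1,\dots,t^{\alpha_n}x_n)$ satisfy $X_j(f\circ\delta_t)=t(X_jf)\circ\delta_t$ for every $j$, every $t>0$ and every smooth $f$.
\item[(H.2)] The $X_j$ are linearly independent over $\R$, and together with their iterated commutators they span $\R^n$ at the origin.
\end{enumerate}
The number $Q=\alpha_1+\dots+\alpha_n$ is the homogeneous dimension, and $\triangle_X=\sum_jX_j^2$ is called a homogeneous H\"ormander operator. Let $\nu_j(x)$ be the dimension of the span at $x$ of the commutators of length at most $j$, with $\nu_0=0$, and put
\[
\nu(x)=\sum_{j\ge1}j\big(\nu_j(x)-\nu_{j-1}(x)\big),\qquad w=\min_{x\in\R^n}\nu(x).
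\]
We write $d_X$ for the subunit metric of $X$, and $B(x,r)$ for its open balls.

Let $\Omega\subset\R^n$ be a bounded domain containing the origin. Nothing is assumed about $\partial\Omega$. We consider the problem
\begin{equation}\label{problem}
-\triangle_Xu=\lambda u\ \text{ in }\Omega,\qquad u\in H^1_{X,0}(\Omega),
\end{equation}
with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, counting function $N(\lambda)=\#\{k:\lambda_k\le\lambda\}$ and heat kernel $h_D(x,y,t)$.

For H\"ormander operators with $\nu(x)$ constant, M\'etivier \cite{Met} found the Weyl law $\lambda_k\sim ck^{2/\nu}$. On closed manifolds, Fefferman and Phong \cite{FP} showed without this restriction that $N(\lambda)$ is comparable to the integral of $|B(x,\lambda^{-1/2})|^{-1}$. Chen and Chen \cite{CC} obtained a Weyl law on smooth non-characteristic domains when $\nu$ is maximal on a set of positive measure.

For homogeneous operators, the order of growth was determined in all cases by Chen, Chen and Li \cite{CCL}. They first construct the global and Dirichlet heat kernels and compare them, using the Gaussian bounds of \cite{BB}. They then reduce the Fefferman--Phong integral to monomial integrals by Hironaka's theorem \cite{Hir}. These are estimated through sections of polyhedra and mixed volumes, and a Tauberian theorem finishes the proof. On closed real analytic sub-Riemannian manifolds, Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} obtain the finer conclusion $N(\lambda)\sim c\lambda^\gamma(\ln\lambda)^\kappa$, from heat kernel expansions and subanalytic preparation theorems. Preparation is also the basis of the general results on volumes of subanalytic families in \cite{LR,CLR}.

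The purpose of this paper is to prove the theorems of \cite{CCL} without this machinery.

\medskip
\noindent\emph{\textbf{Notations}}. We write $f\approx g$ if $f/g$ stays between two positive constants. The letters $c,C$ denote positive constants that depend only on the fields and sets under consideration. Lebesgue measure is $|\cdot|$, the norm of $L^2(\R^n)$ is $\|\cdot\|$, and $\one=(1,\dots,1)$. Vectors are compared coordinate by coordinate.

\medskip
The following three statements are Theorems 1.1--1.3 of \cite{CCL}. In each of them, $X$ and $\Omega$ are as above.

\begin{theorem}\label{thm1}
As $t\to0^+$,
\[
\int_\Omega h_D(x,x,t)\,dx\approx\int_\Omega\frac{dx}{|B(x,\sqrt t)|}.
\]
\end{theorem}

The next statement involves the number $v\le n-1$ of degenerate components of $X$ and the sum $\alpha(X)$ of their weights. Both are defined in Section \ref{S21}.

\begin{theorem}\label{thm2}
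There are a positive rational $Q_0$ and an integer $d_0\ge0$ such that
\[
\int_\Omega\frac{dx}{|B(x,r)|}\approx r^{-Q_0}|\ln r|^{d_0}\qquad\text{as }r\to0^+.
\]
If $w=Q$, then $Q_0=Q$ and $d_0=0$. If $w\le Q-1$, then
\[
n\le\max\{w,Q-\alpha(X)\}\le Q_0\le Q-1\qquad\text{and}\qquad d_0\le v.
\]
\end{theorem}

\begin{theorem}\label{thm3}
With the same $Q_0$ and $d_0$, as $\lambda\to+\infty$ and $k\to+\infty$,
\[
N(\lambda)\approx\int_\Omega\frac{dx}{|B(x,\lambda^{-1/2})|}\approx\lambda^{Q_0/2}(\ln\lambda)^{d_0},
\qquad
\lambda_k\approx k^{2/Q_0}(\ln k)^{-2d_0/Q_0}.
\]
\end{theorem}

\begin{remark}
Beyond textbook material, we quote three classical theorems: the volume estimate of Nagel, Stein and Wainger, Jerison's Poincar\'e inequality, and the Tarski--Seidenberg theorem. No result of \cite{CCL} is assumed. The proof also shows that $d_0\le1$ whenever $Q_0=Q-1$.
\end{remark}

\begin{remark}
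The contribution of this paper is the proof of Proposition \ref{volume}, which replaces both the resolution of singularities and the convex geometry of \cite{CCL}. The statement of that proposition is known and follows from \cite{CLR}. The ingredients of our proof are also old. Successive Steiner symmetrizations are a standard way to produce monotone sets (see for instance \cite{BC}). Dominant monomials underlie the theory of logarithmic limit sets \cite{Ber,Ale}. Exponential integrals over simplicial cones are treated in \cite{Bar}, and logarithmic coordinates are used in \cite{CCL} after resolution. We have not seen symmetrization used to avoid resolution.

Section \ref{S3} adapts the familiar method of counting eigenvalues by counting balls; compare \cite{FP,HK,Pes}. The facts in Section \ref{S21}, except Proposition \ref{structure}(c), also appear in \cite{CCL}. We include their short proofs.
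\end{remark}

Section \ref{S2} collects the preliminaries. Section \ref{S3} estimates $N(\lambda)$. Section \ref{S4}, which is independent of the rest, treats volumes of semialgebraic families. The three theorems are deduced in Section \ref{S5}, and Section \ref{S6} shows that the bounds on the exponents are attained.

\section{Preliminaries}\label{S2}

\subsection{The Nagel--Stein--Wainger polynomial}\label{S21}

List as $Y_1,\dots,Y_q$ the commutators $[X_{j_1},[X_{j_2},\dots,X_{j_k}]\dots]$ of length $1\le k\le\alpha_n$. For $I=(i_1,\dots,i_n)$, let $D_I=\det(Y_{i_1},\dots,Y_{i_n})$, and let $d(I)$ be the sum of the lengths of these $n$ commutators. Set
\[
f_k(x)=\sum_{d(I)=k}|D_I(x)|,\qquad \Lambda(x,r)=\sum_kf_k(x)r^k.
\]
Following \cite{CCL}, we call $x_j$ a \emph{degenerate component} if $\Lambda$ depends on $x_j$. Let $\mathcal A$ be the set of such indices $j$, and put $v=\#\mathcal A$ and $\alpha(X)=\sum_{j\in\mathcal A}\alpha_j$.

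\begin{proposition}\label{structure}
\begin{enumerate}
\item[(a)] Each $X_j$ is divergence free. Each $D_I$ is a polynomial independent of $x_n$, and $D_I\circ\delta_t=t^{Q-d(I)}D_I$. In particular $v\le n-1$.
\item[(b)] H\"ormander's condition holds at every point, $n\le w\le Q$, and $\Lambda(x,r)=\sum_{k=w}^Qf_k(x)r^k$. Moreover $f_w\not\equiv0$, and $f_Q$ is a positive constant.
\item[(c)] If $w<Q$, then $f_{Q-1}\ge|p|$ for some non-zero linear form $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Taylor's formula at $0$, a smooth function with $f\circ\delta_t=t^kf$ is a polynomial of weighted degree $k$, and is zero if $k<0$. By (H.1), the $j$-th coefficient of a commutator of length $k$ is such a function, of degree $\alpha_j-k$. It therefore involves only variables of weight less than $\alpha_j$. This gives (a), and shows that commutators of length greater than $\alpha_n$ vanish.

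By (a), $D_I\equiv0$ if $d(I)>Q$, $D_I$ is constant if $d(I)=Q$, and $D_I(0)=0$ if $d(I)<Q$. So (H.2) gives $f_Q>0$, and hence H\"ormander's condition everywhere. A basis made of commutators at $x$ has at least $n-\nu_j(x)$ members of length greater than $j$. Equality holds for all $j$ if the basis is chosen in order of increasing length. Summing over $j\ge0$ gives $\nu(x)=\min\{d(I):D_I(x)\ne0\}$, and (b) follows.

For (c), choose $I$ with $D_I\not\equiv0$ and $d(I)<Q$, with $d(I)$ as large as possible. Then $D_I$ is not constant, so $X_jD_I\not\equiv0$ for some $j$ by H\"ormander's condition. Take the Lie derivative along $X_j$ of $Y_{i_1}\wedge\dots\wedge Y_{i_n}=D_I\,\partial_1\wedge\dots\wedge\partial_n$, as in \cite{NSW}. Since $\operatorname{div}X_j=0$, we get
\[
X_jD_I=\sum_{k=1}^n\det\big(Y_{i_1},\dots,[X_j,Y_{i_k}],\dots,Y_{i_n}\big).
\]
A non-zero term on the right is some $D_{I'}$ with $d(I')=d(I)+1$. Maximality forces $d(I)=Q-1$. Thus $p=D_I$ has weighted degree $1$, so it is linear.
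\end{proof}

It follows that, for $t>0$ and $0<\varepsilon\le1$,
\begin{equation}\label{scale}
\Lambda(\delta_tx,tr)=t^Q\Lambda(x,r),\qquad
\varepsilon^Q\Lambda(x,r)\le\Lambda(x,\varepsilon r)\le\Lambda(x,r),\qquad
\Lambda(\delta_\varepsilon x,r)\le\Lambda(x,r).
\end{equation}
For a bounded open set $E\ni0$, define
\[
J_E(r)=\int_E\frac{dx}{\Lambda(x,r)},\qquad J=J_\Omega.
\]
Given two such sets $E,E'$, choose $\varepsilon\le1$ with $\delta_\varepsilon E\subset E'$. The last inequality in \eqref{scale} gives $J_{E'}\ge J_{\delta_\varepsilon E}\ge\varepsilon^QJ_E$. Using also the middle part of \eqref{scale}, we obtain for all $r>0$
\begin{equation}\label{J}
J_E(r)\approx J(r),\qquad J(r)\le J(\varepsilon r)\le\varepsilon^{-Q}J(r)\quad(0<\varepsilon\le1).
\end{equation}

\subsection{Subunit balls and the Poincar\'e inequality}

The distance $d_X(x,y)$ is the infimum of the times needed to join $x$ to $y$ by an absolutely continuous path with $\varphi'=\sum_ja_jX_j(\varphi)$ and $\sum_ja_j^2\le1$. It induces the Euclidean topology \cite{NSW}. By (H.1), $d_X(\delta_tx,\delta_ty)=t\,d_X(x,y)$, so the two metrics also have the same bounded sets.

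\begin{proposition}[Nagel--Stein--Wainger; Jerison]\label{classical}
Uniformly in $x\in\R^n$, $r>0$ and $u\in C^\infty(\R^n)$,
\begin{gather}
|B(x,r)|\approx\Lambda(x,r),\label{NSW}\\
\int_{B(x,r)}|u-u_{B(x,r)}|^2\le Cr^2\int_{B(x,r)}|Xu|^2,\label{Poincare}
\end{gather}
where $u_B$ is the mean of $u$ over $B$ and $|Xu|^2=\sum_j|X_ju|^2$.
\end{proposition}

For any H\"ormander system, with $x$ in a compact set and $r$ small, these are \cite[Theorems 1 and 4]{NSW} and \cite[Theorem 2.1]{Jer}. Both statements are invariant under $(x,r)\mapsto(\delta_tx,tr)$, so letting $t$ be small removes the restriction, as in \cite{BBB}.

By \eqref{scale} and \eqref{NSW}, the volume of balls is doubling. Hence
\begin{equation}\label{doubling}
|B(x,\rho)|\approx\Lambda(y,r)\qquad\text{whenever }d_X(x,y)\le2r\text{ and }r/4\le\rho\le3r.
\end{equation}

\subsection{The Dirichlet problem}

The space $H^1_{X,0}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ for the norm $(\|u\|^2+\|Xu\|^2)^{1/2}$. Its elements are extended by zero to $\R^n$, and by density they satisfy \eqref{Poincare}. The operator in \eqref{problem} is the self-adjoint operator of the form $\|Xu\|^2$ on this space. By the min--max principle, the rank of its spectral projection on $[0,\lambda]$ is
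\begin{equation}\label{minmax}
N(\lambda)=\sup\big\{\dim F:\ F\subset H^1_{X,0}(\Omega)\text{ a subspace},\ \|Xu\|^2\le\lambda\|u\|^2\text{ on }F\big\}.
\end{equation}
Proposition \ref{count} will show that this is finite, so the spectrum is discrete. To see that $\lambda_1>0$, note that the functions $X_jx_1$ are constants, not all zero by (H.2). Integration by parts gives $(X_jx_1)\|u\|^2=-2\int x_1uX_ju$, whence $\|u\|\le C\|Xu\|$.

We need the following standard test functions.

\begin{lemma}\label{cutoff}
If $u=(\rho-d_X(z,\cdot))_+$ has its support in $\Omega$, then $u\in H^1_{X,0}(\Omega)$ and $|X_ju|\le1$ almost everywhere.
\end{lemma}

\begin{proof}
The function $u$ is continuous with compact support, and $|u(e^{sX_j}x)-u(x)|\le|s|$. The flow $e^{sX_j}$ preserves Lebesgue measure. Moving the difference quotient from a test function $\psi$ onto $u$ therefore gives $|\int uX_j\psi|\le\int|\psi|$, that is, $|X_ju|\le1$. By Friedrichs' lemma \cite{Fri}, the usual mollifications $u_\varepsilon$, which lie in $C_0^\infty(\Omega)$ for small $\varepsilon$, satisfy $u_\varepsilon\to u$ and $X_ju_\varepsilon\to X_ju$ in $L^2$.
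\end{proof}

\subsection{Semialgebraic sets}

A subset of a Euclidean space is \emph{semialgebraic} if it is a finite Boolean combination of sets $\{P>0\}$, with $P$ a real polynomial. The Tarski--Seidenberg theorem \cite[Section 2.2]{BCR} says that projections of semialgebraic sets are semialgebraic. Equivalently, any set defined from polynomial inequalities by finitely many logical connectives and quantifiers over real variables is semialgebraic.

\section{Estimates of the spectral counting function}\label{S3}

\begin{lemma}\label{net}
Let $E\ni0$ be bounded and open, and let $0<r\le1$. Let $z_1,\dots,z_M$ be a maximal family of points of $E$ with mutual $d_X$-distances at least $2r$. Then $M\approx J(r)$. The balls $B(z_i,2r)$ cover $E$, and no point lies in more than $C$ of them. The constants do not depend on $r$.
\end{lemma}

\begin{proof}
The balls $B(z_i,r)$ are disjoint and lie in a bounded open set $E'\supset E$ independent of $r$. The balls $B(z_i,2r)$ cover $E$ by maximality. By \eqref{doubling}, the integral of $1/\Lambda(\cdot,r)$ over any of these balls is $\approx1$. Hence $J_E(r)\le CM$ and $M\le CJ_{E'}(r)$, and \eqref{J} gives $M\approx J(r)$. The second inequality holds for every finite $2r$-separated family in $E$, so maximal families exist and are finite.

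If $y\in B(z_i,2r)$, then $B(z_i,r)\subset B(y,3r)$, and these two balls have comparable volumes. Disjointness then bounds the number of such $i$.
\end{proof}

\begin{proposition}\label{count}
$N(\lambda)\approx J(\lambda^{-1/2})$ as $\lambda\to+\infty$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{net} with $E=\Omega$. If $u\in H^1_{X,0}(\Omega)$ has mean zero on each $B(z_i,2r)$, then \eqref{Poincare} and the bounded overlap give
\[
\|u\|^2\le\sum_i\int_{B(z_i,2r)}u^2\le C_0r^2\|Xu\|^2.
\]
Every subspace of dimension greater than $M$ contains a non-zero $u$ of this kind. Taking $r=(2C_0\lambda)^{-1/2}$, we get $N(\lambda)\le M\le CJ(\lambda^{-1/2})$ from \eqref{minmax} and \eqref{J}.

For the lower bound, fix $\rho\le1$ with $B(0,2\rho)\subset\Omega$. Apply Lemma \ref{net} with $E=B(0,\rho)$ and $r\le\rho$. The functions $u_i=(r/2-d_X(z_i,\cdot))_+$ are compactly supported in the disjoint balls $B(z_i,r)\subset\Omega$. By Lemma \ref{cutoff},
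\[
\|Xu_i\|^2\le m|B(z_i,r)|,\qquad \|u_i\|^2\ge(r/4)^2|B(z_i,r/4)|.
\]
By doubling, $\|Xu\|^2\le C_1r^{-2}\|u\|^2$ on their $M$-dimensional span. Taking $r=(C_1/\lambda)^{1/2}$ gives $N(\lambda)\ge M\ge cJ(\lambda^{-1/2})$.
\end{proof}

\section{Asymptotic behaviour of volumes of semialgebraic families}\label{S4}

For a set $A\subset\R^\ell\times\R$, with $\ell\ge1$, write $A_r=\{z:(z,r)\in A\}$.

\begin{proposition}\label{volume}
Let $A\subset(0,1)^\ell\times(0,\infty)$ be semialgebraic. Suppose that $|A_r|>0$ and $A_r\subset A_{r'}$ whenever $0<r\le r'$. Then there are a rational $\gamma\ge0$ and an integer $0\le\kappa\le\ell-1$ such that
\[
|A_r|\approx r^\gamma|\ln r|^\kappa\qquad\text{as }r\to0^+.
\]
\end{proposition}

The only obstacle is cancellation between monomials. For example, the set $\{|z_1-z_2|<r\}$ in the unit square has area $\approx r$, but it does not resemble a region cut out by monomial inequalities. Sliding each horizontal section to the left turns it into a set between $\{z_1<r\}$ and $\{z_1<2r\}$. We show that such sliding always suffices.

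\subsection{Symmetrization}

Call $A\subset(0,1)^\ell\times(0,\infty)$ \emph{monotone} if membership in $A$ is preserved when any $z_i$ is decreased within $(0,1)$, and when $r$ is increased.

\begin{lemma}\label{steiner}
For $A$ as in Proposition \ref{volume}, there is a monotone semialgebraic set $A^*$ with $|A^*_r|=|A_r|$ for all $r>0$.
\end{lemma}

\begin{proof}
Fix $i$. For $(z,r)\in(0,1)^\ell\times(0,\infty)$, let $F(z,r)\subset(0,1)$ be the set of $s$ such that replacing $z_i$ by $s$ gives a point of $A$. This set does not depend on $z_i$. Define the one-sided Steiner symmetrization
\[
S_iA=\{(z,r)\in(0,1)^\ell\times(0,\infty):\ z_i<|F(z,r)|\}.
\]

We first check that $S_iA$ is semialgebraic. On a line, each polynomial defining $A$ either vanishes identically or has no more zeros than its degree. So, up to finitely many points, $F(z,r)$ is a union of at most $h$ disjoint open intervals contained in it, with $h$ independent of $(z,r)$. Therefore $z_i<|F(z,r)|$ if and only if
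\[
\exists\,a_1\le b_1\le\dots\le a_h\le b_h:\qquad
\bigcup_{j=1}^h(a_j,b_j)\subset F(z,r)\quad\text{and}\quad\sum_{j=1}^h(b_j-a_j)>z_i.
\]
The Tarski--Seidenberg theorem applies to this condition.

By Fubini's theorem, $|(S_iA)_r|=|A_r|$. Decreasing $z_i$ clearly preserves membership in $S_iA$. If decreasing some other $z_j$, or increasing $r$, preserves membership in $A$, then that change can only enlarge $F(z,r)$. It therefore preserves membership in $S_iA$ as well. Hence $A^*=S_\ell\cdots S_1A$ has the required properties.
\end{proof}

\subsection{Comparison with rational cones}

Pass to logarithmic coordinates by setting
\[
L=\{\xi=(y,t)\in\R^\ell\times\R:\ (e^{y_1},\dots,e^{y_\ell},e^{-t})\in A^*\}.
\]
Monotonicity of $A^*$ says that
\begin{equation}\label{lower}
\xi\in L,\quad\xi'\le\xi\quad\Longrightarrow\quad\xi'\in L.
\end{equation}
By a \emph{simplicial cone} we mean the set of non-negative combinations of $\ell+1$ linearly independent vectors of $\mathbb Z^{\ell+1}$.

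\begin{lemma}\label{sandwich}
There are $c>0$ and a finite union $K$ of simplicial cones, with disjoint interiors and each contained in a closed orthant, such that
\[
K-c\one\subset L\subset K+c\one.
\]
\end{lemma}

\begin{proof}
Since $A^*$ is semialgebraic, membership in $L$ is determined by the signs of finitely many finite sums
\[
P(\xi)=\sum_ac_ae^{\langle a,\xi\rangle},\qquad a\in\mathbb Z^{\ell+1},\quad c_a\ne0.
\]
Cut $\R^{\ell+1}$ along the coordinate hyperplanes, and along the hyperplanes $\langle a-a',\xi\rangle=0$ for all distinct exponents $a,a'$ that occur. The pieces are pointed rational polyhedral cones, and we triangulate each by its extreme rays. This divides $\R^{\ell+1}$ into finitely many simplicial cones $\sigma$, on each of which no form $\langle a-a',\cdot\rangle$ changes sign.

Fix $\sigma$ and an interior point $\eta$ of $\sigma$. For each $P$ the numbers $\langle a,\eta\rangle$ are distinct. If $a_*$ gives the largest, then
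\[
\langle a_*-a,\xi+R\eta\rangle\ge R\langle a_*-a,\eta\rangle>0\qquad(\xi\in\sigma,\ a\ne a_*,\ R>0).
\]
Take $R$ large and put $\eta_\sigma=R\eta$. Throughout $\sigma+\eta_\sigma$, one fixed term of each $P$ then outweighs the sum of the others, so every $P$ has constant sign there. Thus $\sigma+\eta_\sigma$ is either contained in $L$ or disjoint from $L$.

Let $K$ be the union of the cones $\sigma$ with $\sigma+\eta_\sigma\subset L$. Choose $c$ so that $-c\one\le\eta_\sigma\le c\one$ for every $\sigma$. If $\xi$ lies in one of the cones $\sigma$ forming $K$, then $\xi-c\one\le\xi+\eta_\sigma\in L$, so $\xi-c\one\in L$ by \eqref{lower}. Conversely, let $\xi\in L$, and choose $\sigma$ containing $\xi-c\one$. The point $\xi-c\one+\eta_\sigma$ is $\le\xi$, so it lies in $L$. Hence $\sigma+\eta_\sigma$ meets $L$, and $\xi-c\one\in\sigma\subset K$.
\end{proof}

\subsection{Integration over the cones}

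\begin{proof}[Proof of Proposition \ref{volume}]
Since $K$ is a cone and $K-c\one\subset L\subset\{y<0\}$, we have $K\subset\{y\le0\}$. Put $\Sigma(y)=y_1+\dots+y_\ell$ and
\[
W(t)=\int_{K_t}e^{\Sigma(y)}\,dy\le1.
\]
The substitution $z_i=e^{y_i}$ and Lemma \ref{steiner} give $|A_{e^{-t}}|=\int_{L_t}e^{\Sigma(y)}dy$. So by Lemma \ref{sandwich},
\begin{equation}\label{W}
e^{-\ell c}\,W(t+c)\le|A_{e^{-t}}|\le e^{\ell c}\,W(t-c).
\end{equation}
In particular $W>0$. For $t>0$ we have $K_t=tK_1$, so $W(t)=t^\ell\int_{K_1}e^{t\Sigma(y)}dy$ is continuous on $(0,\infty)$.

For $s>0$, the Laplace transform $\int_0^\infty e^{-st}W(t)\,dt$ is the sum of the integrals of $e^{\Sigma(y)-st}$ over those cones $\sigma$ of $K$ that lie in $\{t\ge0\}$. Let $(g_j,b_j)$, $0\le j\le\ell$, be the generators of such a cone, and let $\Delta_\sigma$ be their determinant. Put $a_j=-\Sigma(g_j)$. Then $a_j$ and $b_j$ are non-negative integers, not both zero. Using the generators as a basis, we find
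\[
\int_\sigma e^{\Sigma(y)-st}\,dy\,dt=|\Delta_\sigma|\prod_{j=0}^{\ell}\frac1{a_j+b_js}.
\]
The generators are linearly independent. So they do not all lie in $\{t=0\}$, and they do not all lie in one hyperplane $\{\Sigma(y)+\gamma t=0\}$. This rational function of $s$ therefore vanishes at infinity, and its poles $-a_j/b_j$ have order at most $\ell$.

Now expand in partial fractions, and recall that $\kappa!\,(s+\gamma)^{-\kappa-1}$ is the transform of $t^\kappa e^{-\gamma t}$. By uniqueness of Laplace transforms, $W$ is on $(0,\infty)$ a finite linear combination of functions
\[
t^\kappa e^{-\gamma t},\qquad\gamma\in\mathbb Q,\quad\gamma\ge0,\quad0\le\kappa\le\ell-1.
\]
Since $W>0$, its dominant term has a positive coefficient. Thus $W(t)\approx t^\kappa e^{-\gamma t}$ as $t\to+\infty$ for one such pair $(\gamma,\kappa)$. Inserting this in \eqref{W}, with $t=|\ln r|$, completes the proof.
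\end{proof}

\section{Proofs of main results}\label{S5}

By \eqref{NSW}, we may replace $\int_\Omega|B(x,r)|^{-1}dx$ by $J(r)$ in all three theorems.

\subsection{Proof of Theorem \ref{thm1}}

Proposition \ref{count} and \eqref{J} give $N(\lambda)\le C\lambda^{Q/2}$ for large $\lambda$. Hence, for an orthonormal basis of eigenfunctions $\phi_k$, the series
\[
h_D(x,y,t)=\sum_ke^{-t\lambda_k}\phi_k(x)\phi_k(y)
\]
converges in $L^2_{\rm loc}(\Omega\times\Omega\times(0,\infty))$. Its terms are annihilated by $2\partial_t-\triangle_X^x-\triangle_X^y$, which is hypoelliptic \cite{Hor}. So the convergence is locally uniform, and we may set $y=x$. Integrating over $\Omega$ gives
\[
\int_\Omega h_D(x,x,t)\,dx=\sum_ke^{-t\lambda_k}=\int_0^\infty N(s/t)\,e^{-s}\,ds.
\]
For small $t$, the right side is at least $e^{-1}N(1/t)\ge cJ(\sqrt t)$. It is at most $CJ(\sqrt t)$, because Proposition \ref{count} and \eqref{J} give
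\[
N(s/t)\le N\big((1+s)/t\big)\le C(1+s)^{Q/2}J(\sqrt t)\qquad(s>0).
\]
\qed

\subsection{Proof of Theorem \ref{thm2}}

If $w=Q$, then $\Lambda=f_Qr^Q$ and the claim is immediate. Assume $w\le Q-1$. Regard $\Lambda$ as a function of $r$ and of the degenerate components $x'\in\R^v$. By \eqref{J} with $E=(-1,1)^n$,
\[
J(r)\approx\int_{(-1,1)^v}\frac{dx'}{\Lambda(x',r)}.
\]
By Proposition \ref{structure}(b), the function $f_Qr^Q/\Lambda(x',r)$ takes values in $(0,1]$ and is non-decreasing in $r$. Since the $D_I$ are polynomials, the set
\[
A=\big\{(z,\zeta,r)\in(0,1)^v\times(0,1)\times(0,\infty):\ \zeta\,\Lambda(2z-\one,r)<f_Qr^Q\big\}
\]
is semialgebraic. It satisfies the hypotheses of Proposition \ref{volume} with $\ell=v+1$, and $|A_r|\approx r^QJ(r)$. Therefore
\[
J(r)\approx r^{-Q_0}|\ln r|^{d_0},\qquad Q_0=Q-\gamma\in\mathbb Q,\qquad d_0=\kappa\le v.
\]

It remains to bound $Q_0$. Let $0<r\le1/2$. On $\Omega$ we have $\Lambda(x,r)\le Cr^w$, so $J(r)\ge cr^{-w}$ and $Q_0\ge w\ge n$.

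The box $\{x':|x_j|<r^{\alpha_j}\text{ for }j\in\mathcal A\}$ has measure $2^vr^{\alpha(X)}$. On it, $\Lambda(x,r)=r^Q\Lambda(\delta_{1/r}x,1)\le Cr^Q$. So $J(r)\ge cr^{\alpha(X)-Q}$ and $Q_0\ge Q-\alpha(X)$.

Finally, Proposition \ref{structure}(c) gives $\Lambda(x,r)\ge r^{Q-1}(|p(x)|+f_Qr)$. Taking $p$ as one of the coordinates, we obtain $J(r)\le Cr^{1-Q}|\ln r|$. Hence $Q_0\le Q-1$, and $d_0\le1$ in case of equality. \qed

\subsection{Proof of Theorem \ref{thm3}}

Put $G(\lambda)=\lambda^{Q_0/2}(\ln\lambda)^{d_0}$. Proposition \ref{count} and Theorem \ref{thm2} give $N(\lambda)\approx J(\lambda^{-1/2})\approx G(\lambda)$, which is the first assertion.

Since $N(\lambda_k/2)<k\le N(\lambda_k)$ and $G(\lambda/2)\approx G(\lambda)$, we have $k\approx\lambda_k^{Q_0/2}(\ln\lambda_k)^{d_0}$ for large $k$. Taking logarithms gives $\ln k\approx\ln\lambda_k$. Substituting back, we get $\lambda_k\approx k^{2/Q_0}(\ln k)^{-2d_0/Q_0}$. \qed

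\section{Some examples}\label{S6}

The sharpness of the bounds on $Q_0$ was shown in \cite[Section 6]{CCL}, which also gives an operator with $Q_0=11/3$. A single family is enough to attain all the bounds in Theorem \ref{thm2}.

Let $P(x_1,\dots,x_{n-1})$ be a non-zero homogeneous polynomial of degree $l\ge1$, and take $X=(\partial_1,\dots,\partial_{n-1},P\partial_n)$, with weights $(1,\dots,1,l+1)$. Up to sign, the commutators of length at least two are the fields $(\partial^\beta P)\partial_n$. Hence
\[
Q=n+l,\qquad w=n,\qquad\Lambda(x,r)\approx r^n\sum_\beta|\partial^\beta P(x)|\,r^{|\beta|}.
\]

\begin{example}
For the Grushin fields $P=x_1^l$ with $l\ge2$, we have $\Lambda\approx r^n(|x_1|+r)^l$ and $J(r)\approx r^{1-Q}$. Thus $Q_0=Q-1=Q-\alpha(X)>w$ and $d_0=0$.
\end{example}

\begin{example}
For $P=x_1-x_2$ and $n\ge3$, we have $\Lambda\approx r^n(|x_1-x_2|+r)$ and $J(r)\approx r^{-n}|\ln r|$. Thus $Q_0=w>Q-\alpha(X)$ and $d_0=1$.
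\end{example}

\begin{example}
For $P=x_1\cdots x_{n-1}$, we have $\Lambda\approx r^n\prod_{j<n}(|x_j|+r)$ and $J(r)\approx r^{-n}|\ln r|^{n-1}$. Thus $d_0=v=n-1$, and $\lambda_k\approx k^{2/n}(\ln k)^{-2(n-1)/n}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ale} D. Alessandrini, Logarithmic limit sets of real semi-algebraic sets, Adv. Geom. 13 (2013), 155--190.

\bibitem{Bar} A. Barvinok, Integer Points in Polyhedra, European Mathematical Society, Z\"urich, 2008.

\bibitem{Ber} G. M. Bergman, The logarithmic limit-set of an algebraic variety, Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{BBB} S. Biagi, A. Bonfiglioli, M. Bramanti, Global estimates for the fundamental solution of homogeneous H\"ormander operators, Ann. Mat. Pura Appl. 201 (2022), 1875--1934.

\bibitem{BB} S. Biagi, M. Bramanti, Global Gaussian estimates for the heat kernel of homogeneous sums of squares, Potential Anal. 59 (2023), 113--151.

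\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, Berlin, 1998.

\bibitem{BC} A. Burchard, G. R. Chambers, Perimeter under multiple Steiner symmetrizations, arXiv:1209.4521.

\bibitem{CC} H. Chen, H.-G. Chen, Estimates of Dirichlet eigenvalues for a class of sub-elliptic operators, Proc. London Math. Soc. 122 (2021), 808--847.

\bibitem{CCL} H. Chen, H.-G. Chen, J.-N. Li, Asymptotic behaviour of Dirichlet eigenvalues for homogeneous H\"ormander operators and algebraic geometry approach, arXiv:2203.10450.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, Spectral asymptotics for sub-Riemannian Laplacians, arXiv:2212.02920.

\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. 44 (2000), 884--888.

\bibitem{FP} C. Fefferman, D. H. Phong, Subelliptic eigenvalue problems, in: Conference on Harmonic Analysis in Honor of Antoni Zygmund (Chicago, 1981), Wadsworth, 1983, 590--606.

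\bibitem{Fri} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{HK} A. Hassannezhad, G. Kokarev, Sub-Laplacian eigenvalue bounds on sub-Riemannian manifolds, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1049--1092.

\bibitem{Hir} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--203, 205--326.

\bibitem{Hor} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem{Jer} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. 53 (1986), 503--523.

\bibitem{LR} J.-M. Lion, J.-P. Rolin, Int\'egration des fonctions sous-analytiques et volumes des sous-ensembles sous-analytiques, Ann. Inst. Fourier 48 (1998), 755--767.

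\bibitem{Met} G. M\'etivier, Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques, Comm. Partial Differential Equations 1 (1976), 467--519.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic properties, Acta Math. 155 (1985), 103--147.

\bibitem{Pes} I. Z. Pesenson, A weak Weyl's law on compact homogeneous sub-Riemannian manifolds, Amer. Math. Soc. meeting abstract 1176-58-77, 2022.

\end{thebibliography}

\end{document}
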